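# An elementary proof of the classification of minimal highest weight modules

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bai, Ma, Xiao and Xie classified the simple highest weight modules attached to the minimal nilpotent orbit and found their associated varieties. We reprove their theorem in all types without Kazhdan–Lusztig theory, Lusztig's **a**-function, cells or the theory of orbital varieties. The classification comes from one positivity property of simple reflections acting on numerators of characters.

## 1. Introduction

Let $\mathfrak g=\mathfrak n^-\oplus\mathfrak h\oplus\mathfrak n$ be a complex simple Lie algebra, identified with its dual, and let $B$ be the corresponding Borel subgroup of the adjoint group. Write $\Phi$ for the root system, $W$ for the Weyl group, $h$ for the Coxeter number, and $N=|\Phi^+|$. The simple roots, simple reflections and fundamental weights are $\alpha_i,s_i,\omega_i$. We write $i\sim k$ for adjacent nodes of the Dynkin diagram, and $\mu\le\lambda$ if $\lambda-\mu$ is a sum of simple roots. Choose root vectors $e_\beta$ and $f_\beta=e_{-\beta}$ with $(e_\beta,f_\beta)=1$, and abbreviate $e_i=e_{\alpha_i}$, $f_i=f_{\alpha_i}$. In types $A,D,E$ all roots count as long.

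Let $M(\lambda)$ and $L(\lambda)$ be the Verma and simple modules of highest weight $\lambda-\rho$. The associated variety $V(\lambda)$ of $L(\lambda)$ is a closed $B$-stable subset of $\mathfrak n\cap V(\operatorname{Ann}L(\lambda))$. Its dimension $d(\lambda)$ is the Gelfand–Kirillov dimension. We call $L(\lambda)$ *minimal* if $V(\operatorname{Ann}L(\lambda))$ is the closure of the minimal nilpotent orbit $\mathcal O_{\min}$. Put
$$\tau(\lambda)=\{i:\langle\lambda,\alpha_i^\vee\rangle\notin\mathbb Z_{>0}\},\qquad \Phi_{[\lambda]}=\{\beta\in\Phi:\langle\lambda,\beta^\vee\rangle\in\mathbb Z\}.$$
Thus $d(\lambda)=0$ if and only if $\tau(\lambda)=\emptyset$.

A weight $\lambda$ is *dominant* if $\langle\lambda,\beta^\vee\rangle\ge0$ for all $\beta\in\Phi_{[\lambda]}^+$. It is *regular* if no positive root is orthogonal to it, and *semiregular* if exactly one is. The *linked sequence* of an integral weight $\lambda$ is the longest sequence $i_1,\dots,i_m$ such that $s_{i_1}\cdots s_{i_m}$ is reduced and $\tau(s_{i_{r-1}}\cdots s_{i_1}\lambda)=\{i_r\}$ for $1\le r\le m$.

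**Theorem 1** (Bai–Ma–Xiao–Xie [BMXX, Theorems A, B, C]).

**(A)** *If $L(\lambda)$ is minimal, then $\alpha_i$ is long for every $i\in\tau(\lambda)$, and*
$$V(\lambda)=\bigcup_{i\in\tau(\lambda)}\overline{Be_i}.$$

**(B)** *Let $\lambda$ be integral, with linked sequence $i_1,\dots,i_m$. Then $L(\lambda)$ is minimal if and only if $\Phi$ has type $A$, $D$ or $E$, the weight $\lambda$ is regular or semiregular, $s_{i_m}\cdots s_{i_1}\lambda$ is dominant, and $m\ge1$.*

**(C)** *The least value of $d(\lambda)$ on nonintegral weights is the number $\kappa$ in the table. It is attained exactly when $\lambda$ is dominant regular and $\Phi_{[\lambda]}$ has type $\Psi$. These modules are minimal in types $A,B,C,F,G$, and there are no other minimal modules with nonintegral highest weight.*

| $\Phi$ | $\delta=\frac12\dim\mathcal O_{\min}$ | $\kappa$ | $\Psi$ | Counts used in §4 |
|---|---|---|---|---|
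| $A_n$, $n\ge1$ | $n$ | $n$ | $A_{n-1}$ | $k(n+1-k)$, $1\le k\le n$ |
| $B_n$, $n\ge2$ | $2n-2$ | $2n-2$ | $B_1\times B_{n-1}$ | $2k(n-k)$, $1\le k<n$; $\binom{n+1}2$ |
| $C_n$, $n\ge2$ | $n$ | $n$ | $D_n$ | $k(2n+1-2k)$, $1\le k\le n$ |
| $D_n$, $n\ge4$ | $2n-3$ | $2n-2$ | $D_{n-1}$ | $2k(n-k)$, $1\le k<n$; $\binom n2$ |
| $E_6$ | 11 | 16 | $D_5$ | 16, 20, 27 |
| $E_7$ | 17 | 27 | $E_6$ | 27, 32, 35, 45 |
| $E_8$ | 29 | 56 | $A_1\times E_7$ | 56, 64, 81, 84, 100 |
| $F_4$ | 8 | 8 | $C_4$ | 8, 14, 18 |
| $G_2$ | 3 | 3 | $A_2$ | 3, 4 |

The condition $m\ge1$ excludes the finite-dimensional modules. It is stated in [BMXX, Theorem 5.2] but omitted from the introduction there. Part (C) includes [BMXX, Theorem 6.1].

### Previous work

Joseph [Jo98] treated completely prime annihilators, and Mathieu [Ma] treated types $A$ and $C$. The only proof of the full theorem that I know is that of [BMXX]. It starts from the formula $d(\lambda)=N-\mathbf a(w_\lambda)$, which rests on the Kazhdan–Lusztig conjecture and the theory of primitive ideals. It then uses Lusztig's theorems on the **a**-function, his cell of elements with a unique reduced expression [Lu], and special nilpotent orbits. For (A) it uses the Joseph–Borho–Brylinski theorem that $V(\lambda)$ is a union of orbital varieties, and Joseph's description of the minimal ones. The related papers [Pe] and [BJW] also rely on cell theory.

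### What is new

The proof below uses none of those results. We read $d(\lambda)$ off the order of vanishing of the numerator of $\operatorname{ch}L(\lambda)$. A simple reflection either negates this numerator or turns it into the numerator of an actual module. From this, (C) follows by a sign argument. The modules in (B) are shown to be minimal by the braid relation and a degree count.

Beyond standard facts on Weyl groups and associated varieties, we quote only the following.

1. The basics of category $\mathcal O$ [Hu, Chapters 1–4]. In particular, $\{w:w\lambda-\lambda\in\mathbb Z\Phi\}$ is the Weyl group $W_{[\lambda]}$ of $\Phi_{[\lambda]}$, antidominant Verma modules are simple, and $\dim\operatorname{Hom}(M(\mu),M(\lambda))\le1$.
2. The equality $\dim V(\operatorname{Ann}L(\lambda))=2d(\lambda)$ [Jo78].
3. The orbit $\mathcal O_{\min}$ contains the long root vectors and is the unique nonzero nilpotent orbit of least dimension. This dimension is $2\delta$, as tabulated [CM]. In types $A,D,E$ we have $\delta=h-1$.
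4. The algebra $\mathbb C[\mathfrak h]^W$ is freely generated by $\dim\mathfrak h$ homogeneous polynomials of degree at most $h$. For any Weyl group, the harmonic polynomials are the derivatives of the product of the positive roots [St].
5. The Borel–de Siebenthal theorem, stated in §4.

Since $V(\operatorname{Ann}L(\lambda))$ is a closed union of nilpotent orbits, facts 2 and 3 give
$$L(\lambda)\text{ is minimal}\iff 0<d(\lambda)\le\delta\iff d(\lambda)=\delta.\tag{1}$$

The individual tools are classical. Taylor expansion of characters, and the formulas behind Proposition 6, go back to Jantzen [Ja] and Joseph [Jo80]. Lemma 4 is the character of Arkhipov's twisting functor (see [AS]). Positivity is combined with braid relations in [Vo] and [Pe]. Lemma 2 is a variant of [BMXX, Proposition 4.1], and we use Borel–de Siebenthal as in [BMXX].

The proof of Theorem 1 ends in §5. The appendix, which it does not need, proves the variant of (B) for the minimal special orbit.

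## 2. Associated varieties: proof of (A)

**Lemma 2.** (a) *If $e_\beta\in V(\lambda)$, then $\beta\ge\alpha_i$ for some $i\in\tau(\lambda)$.*

(b) *If $i\in\tau(\lambda)$, then $e_i\in V(\lambda)$. If $\lambda$ is integral and $i,k\in\tau(\lambda)$, then $e_i+e_k\in V(\lambda)$.*

*Proof.* Let $A\subset U(\mathfrak n^-)$ be the annihilator of the highest weight vector $v$. Then $V(\lambda)$ is the zero set of $\operatorname{gr}A$ in $\mathfrak n=(\mathfrak n^-)^*$.

(a) The vector $v$ generates a finite-dimensional module over the Levi subalgebra given by the nodes outside $\tau(\lambda)$. If $\beta$ is a positive root of this subalgebra, some power of $f_\beta$ lies in $\operatorname{gr}A$. That power does not vanish at $e_\beta$.

(b) Let $\mathfrak l$ be the Levi subalgebra given by $\{i\}$, respectively $\{i,k\}$. Its Verma module of highest weight $\lambda-\rho$ is antidominant, hence simple, so $U(\mathfrak l\cap\mathfrak n^-)$ acts freely on $v$. Thus no weight of $A$, or of $\operatorname{gr}A$, lies in the root lattice of $\mathfrak l$. Therefore $\operatorname{gr}A$ vanishes on $\mathfrak l\cap\mathfrak n$. ∎

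Applying the Bruhat decomposition to the highest root vector gives
$$\mathcal O_{\min}=\bigcup_{\beta\text{ long}}Be_\beta,\qquad Be_\beta\subset\mathbb C^*e_\beta+\sum_{\gamma>\beta}\mathfrak g_\gamma ,$$
where $\mathfrak g_0=\mathfrak h$. So $\mathcal O_{\min}$ contains no short root vector and no $e_i+e_k$ with $i\ne k$. Lemma 2(b) now gives the first assertion of (A), the inclusion $\supset$ in (A), and the following fact:
$$\text{if }\lambda\text{ is integral and }L(\lambda)\text{ is minimal, then }|\tau(\lambda)|=1.\tag{2}$$

For the inclusion $\subset$, note that $V(\lambda)\setminus\{0\}$ is a union of orbits $Be_\beta$ with $\beta$ long. By Lemma 2(a), it suffices to show that $e_\beta\in\overline{Be_i}$ whenever $\beta\ge\alpha_i$ and both roots are long.

We induct on the height of $\beta$. If $\beta\ne\alpha_i$, then $(\beta,\beta-\alpha_i)>0$, so $(\beta,\alpha_k)>0$ for some $\alpha_k\le\beta-\alpha_i$. The long root $\beta'=s_k\beta=\beta-r\alpha_k$ is still $\ge\alpha_i$, because $r=1$ if $k=i$. Since $\beta+\alpha_k$ is too long to be a root, $t^{-r}\exp(t\operatorname{ad}e_k)e_{\beta'}$ tends to a nonzero multiple of $e_\beta$ as $t\to\infty$. Hence $e_\beta\in\overline{Be_{\beta'}}\subset\overline{Be_i}$. This proves (A). ∎

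## 3. Numerators

The *numerator* of a module $M$ in category $\mathcal O$ is $e^\rho\prod_{\beta>0}(1-e^{-\beta})\operatorname{ch}M$. That of $M(\lambda)$ is $e^\lambda$. That of $L(\lambda)$ has the form
$$F_\lambda=e^\lambda+\sum_{\mu\in W_{[\lambda]}\lambda,\ \mu<\lambda}a_\mu e^\mu .$$
The $F_\lambda$ form a basis of the group ring $\mathbb Z[\mathfrak h^*]$, on which $W$ acts by $we^\mu=e^{w\mu}$. Write $F\succeq F'$ if $F-F'$ has nonnegative coordinates in this basis. If $F\succeq F_\mu$, we call $F_\mu$ a *constituent* of $F$.

Regard $F$ as a function on $\mathfrak h$, and let $\operatorname{ord}F$ be its order of vanishing at $0$. Let $C=\{x\in\mathfrak h:\alpha_i(x)>0\text{ for all }i\}$.

**Lemma 3.** *If $0\ne F\succeq0$, the lowest Taylor term of $F$ is positive on $C$, and*
$$\operatorname{ord}F=N-\max\{d(\mu):F\succeq F_\mu\}.$$

*Proof.* Positive terms cannot cancel, so we may assume $F=F_\lambda$. Fix $x\in C$ and give the weight $\lambda-\rho-\xi$ the depth $\xi(x)$. The part of $L(\lambda)$ of depth at most $r$ lies between $U_{\lfloor cr\rfloor}(\mathfrak n^-)v$ and $U_{\lfloor c'r\rfloor}(\mathfrak n^-)v$ for some constants $c,c'>0$. So its dimension satisfies $n(r)\asymp(1+r)^{d(\lambda)}$. As $t\to0^+$,
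$$e^{-t\lambda(x)}F_\lambda(tx)=\prod_{\beta>0}(1-e^{-t\beta(x)})\cdot t\int_0^\infty n(r)e^{-tr}\,dr\asymp t^{N-d(\lambda)},$$
and this quantity is positive. The lemma follows because $C$ is Zariski dense. ∎

**Lemma 4.** *If $i\notin\tau(\lambda)$, then $s_iF_\lambda=-F_\lambda$. If $i\in\tau(\lambda)$, then $s_iF_\lambda\succeq F_{s_i\lambda}$.*

*Proof.* Write $L,\alpha,s,f$ for $L(\lambda),\alpha_i,s_i,f_i$. Since $\operatorname{ad}f$ is locally nilpotent, we may localize at the powers of $f$, and the vectors killed by a power of $f$ form a submodule of $L$. If $i\notin\tau(\lambda)$, this submodule is $L$. Then $\operatorname{ch}L$ is $s$-invariant, which is the first claim.

If $i\in\tau(\lambda)$, this submodule misses $v$ and so is zero. Thus $L$ embeds in its localization $L_f$. The quotient $L_f/L$ is filtered by the spaces $f^{-r}L/f^{1-r}L$ for $r\ge1$, which are copies of $L/fL$ shifted by $r\alpha$. Hence
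$$\operatorname{ch}(L_f/L)=e^{-\rho}F_\lambda\,(e^\alpha+e^{2\alpha}+\cdots)\prod_{\beta>0,\ \beta\ne\alpha}(1+e^{-\beta}+e^{-2\beta}+\cdots).$$
Twist $L_f/L$ by an inner automorphism lifting $s$. Since $s\rho=\rho-\alpha$, the resulting module has character
$$e^{-\rho}(sF_\lambda)\prod_{\beta>0}(1+e^{-\beta}+e^{-2\beta}+\cdots),$$
and it has the same central character as $L$. Every nonzero subquotient therefore has a singular vector with weight in the finite set $W\lambda-\rho$. The weight spaces are finite-dimensional, so the module has a finite composition series with factors $L(\mu)$. Thus $sF_\lambda\succeq0$.

It remains to see that $s\lambda$ is a maximal exponent of $sF_\lambda$, for then $F_{s\lambda}$ is a constituent. Let $\mu$ be an exponent of $F_\lambda$ with $s\mu\ge s\lambda$. As $\mu\le\lambda$, this forces $\mu=\lambda-r\alpha$ with $r\in\mathbb Z_{\ge0}$. Now $(\mu,\mu)=(\lambda,\lambda)$ and $\langle\lambda,\alpha^\vee\rangle\notin\mathbb Z_{>0}$ give $r=0$. ∎

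Put $\theta_i=1+s_i$. By Lemma 4, $\theta_i$ preserves $\succeq$. It kills $F_\lambda$ if $i\notin\tau(\lambda)$, and otherwise $\theta_iF_\lambda\succeq F_\lambda+F_{s_i\lambda}$. It cannot lower the order of vanishing, so Lemma 3 gives
$$\theta_iF_\lambda\succeq F_\mu\ \Longrightarrow\ d(\mu)\le d(\lambda).\tag{3}$$

## 4. Nonintegral weights: proof of (C)

**Lemma 5.** *Let $\beta$ be a simple root of $\Phi^+_{[\lambda]}$. Then $s_\beta F_\lambda=-F_\lambda$ if $\langle\lambda,\beta^\vee\rangle>0$, and $s_\beta F_\lambda\succeq0$ otherwise.*

*Proof.* We induct on the height of $\beta$, the base case being Lemma 4. If $\beta$ is not simple in $\Phi^+$, choose $i$ with $(\beta,\alpha_i)>0$. Then $\alpha_i\notin\Phi_{[\lambda]}$, since distinct simple roots of $\Phi^+_{[\lambda]}$ never form an acute angle.

On the span of the $F_\mu$ with $\langle\mu,\alpha_i^\vee\rangle\notin\mathbb Z$, the reflection $s_i$ preserves $\succeq$. So for these $\mu$ we have $F_\mu=s_i^2F_\mu\succeq s_iF_{s_i\mu}\succeq F_\mu$, that is, $s_iF_\mu=F_{s_i\mu}$. Also $s_i\Phi^+_{[\lambda]}=\Phi^+_{[s_i\lambda]}$. Conjugating by $s_i$ thus reduces the claim to the pair $(s_i\lambda,s_i\beta)$, and $s_i\beta$ has smaller height. ∎

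**Proposition 6.** *We have $d(\lambda)\ge N-|\Phi^+_{[\lambda]}|$, with equality if and only if $\lambda$ is dominant regular.*

*Proof.* Let $p$ be the lowest Taylor term of $F_\lambda$, which has degree $N-d(\lambda)$. Let $\pi$ be the product of the roots in $\Phi^+_{[\lambda]}$. If $q\in S(\mathfrak h)^{W_{[\lambda]}}$ is homogeneous of positive degree, then $\partial_qF_\lambda=q(\lambda)F_\lambda$, and so $\partial_qp=0$. Thus $p$ is $W_{[\lambda]}$-harmonic. By fact 4, $\deg p\le\deg\pi$, with equality only if $p\in\mathbb C\pi$.

If $\lambda$ is dominant regular, $p$ is $W_{[\lambda]}$-anti-invariant by Lemma 5. Then $\pi$ divides $p$, and equality holds. Otherwise $s_\beta F_\lambda\succeq0$ for some $\beta\in\Phi_{[\lambda]}$. Then $p$ and $s_\beta p$ are both positive on $C$, so $p\notin\mathbb C\pi$. ∎

For nonintegral $\lambda$, the coroots of $\Phi_{[\lambda]}$ form a proper closed subsystem of $\Phi^\vee$. The Borel–de Siebenthal theorem [BdS] lists the maximal such subsystems up to conjugacy. Label the nodes of the diagram of $\Phi^\vee$ by the coefficients of its highest root. Then one deletes either a node labelled $1$ from the diagram, or a node with prime label from the extended diagram.

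The last column of the table gives the number of positive roots outside each of these subsystems. The least is $\kappa$, and it occurs exactly for the dual of $\Psi$. This type is realized by the dominant regular weight $\rho+\omega_i/\max(2,c)$, where $i$ is the deleted node and $c$ is its label. Proposition 6 now gives the first two assertions of (C). The last follows from (1), since $\kappa=\delta$ in types $A,B,C,F,G$ and $\kappa>\delta$ in types $D,E$. ∎

## 5. Integral weights: proof of (B)

From now on all weights are integral. Let $\nu$ be the dominant weight in $W\lambda$, and let $x_\lambda$ be the longest element with $\lambda=x_\lambda\nu$. Thus $x=x_{x\nu}$ exactly when every element of $\tau(\nu)$ is a right descent of $x$. Since $x_\lambda$ sends every positive root orthogonal to $\nu$ to a negative root,
$$\tau(\lambda)=\{i:x_\lambda^{-1}\alpha_i<0\}=\{\text{left descents of }x_\lambda\}.\tag{4}$$

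### Three lemmas

The first lemma restates the condition in (B).

**Lemma 7.** *Let $i_1,\dots,i_m$ be the linked sequence of $\lambda$, and put $y=s_{i_1}\cdots s_{i_m}$. The following are equivalent:*

(a) *$x_\lambda$ has a unique reduced expression;*

(b) *$y^{-1}\lambda$ is dominant, and $\lambda$ is regular or semiregular;*

(c) *$y=x_\lambda$.*

*Proof.* (a)⇒(b). The case $x_\lambda=1$ is clear. Otherwise $\tau(\nu)\subset\{j\}$, where $s_j$ is the last letter of $x_\lambda$. By (4), for each nonempty final segment $z$ of the word, $\tau(z\nu)$ consists of the first letter of $z$. So the word is the linked sequence, and (b) holds.

(b)⇒(c). Here $|\tau(\nu)|\le1$. If $\tau(\nu)=\{j\}$, then $j$ is a right descent of $y$, because the linked sequence cannot be prolonged.

(c)⇒(a). Every left descent of $z=s_{i_r}\cdots s_{i_m}$ lies in $\tau(z\nu)=\{i_r\}$. So each letter of a reduced expression of $y$ is forced. ∎

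**Lemma 8.** *Suppose that $\lambda>\mu=s_k\lambda>\eta=s_i\mu$, and that no other element of $W\lambda$ lies between $\eta$ and $\lambda$. Then the coefficients of $F_\lambda$ satisfy $a_\mu=-1$ and $a_\eta\ge0$.*

*Proof.* Let $R$ be the maximal submodule of $M(\lambda)$. Then $-a_\mu=\dim R_{\mu-\rho}=1$ and $-a_\mu-a_\eta=\dim R_{\eta-\rho}$. Let $u\in R_{\eta-\rho}$. Every weight of $R$ above $\eta-\rho$ is at most $\mu-\rho$, so $e_\beta u=0$ for all positive $\beta\ne\alpha_i$. As $(\eta,\eta)=(\lambda,\lambda)$, the Casimir operator gives
$$0=\sum_{\beta>0}f_\beta e_\beta u=f_ie_iu.$$
Since $f_i$ is injective on $M(\lambda)$, the vector $u$ is singular. Hence $1-a_\eta\le\dim\operatorname{Hom}(M(\eta),M(\lambda))\le1$. ∎

**Lemma 9.** *Let nonzero elements $G_i\in\mathbb Z[\mathfrak h^*]$, one for each node, satisfy $\theta_kG_i=c_{ik}G_k$ for all $i,k$. Suppose that $c_{ii}=2$, that $c_{ik}c_{ki}$ is the number of bonds when $i\sim k$, and that all other $c_{ik}$ vanish. Then $\operatorname{ord}G_i\ge N-h+1$ for all $i$.*

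*Proof.* The diagram is a tree, so we can rescale the $G_i$ by nonzero rational numbers to get $c_{ik}=\langle\alpha_i,\alpha_k^\vee\rangle$. Let $q=\min_i\operatorname{ord}G_i$. Let $D\neq0$ be the derivation of $\mathbb C[\mathfrak h]$ that sends $\alpha_i$ to the Taylor term of $G_i$ of degree $q$. The relations say that $s_kD=-Ds_k$.

The basic invariants form a transcendence basis, so $DP\ne0$ for one of them. The polynomial $DP$ is anti-invariant, hence divisible by the product of the positive roots. Thus $N\le\deg DP\le q+h-1$. ∎

### Proof of (B)

By Lemma 7 we must show that $L(\lambda)$ is minimal if and only if $\Phi$ is simply laced and $x_\lambda\neq1$ has a unique reduced expression.

**Step 1. If $L(\lambda)$ is minimal, then $x_\lambda\ne1$ has a unique reduced expression.**

We induct on $\ell(x_\lambda)$. By (2) and (4), $x_\lambda$ has exactly one left descent $i$. If $s_i\lambda=\lambda$, then $\lambda$ is dominant and $x_\lambda=s_i$. Otherwise $s_ix_\lambda=x_{s_i\lambda}$. By (3), $L(s_i\lambda)$ is finite-dimensional or minimal. So $s_ix_\lambda$ has a unique reduced expression, and hence so does $x_\lambda$.

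**Step 2. If some $L(\lambda)$ is minimal, then $\Phi$ is simply laced.**

Let $\tau(\lambda)=\{i\}$ and $k\sim i$. We find a minimal $L(\lambda')$ with $\lambda'$ integral and $k\in\tau(\lambda')$. Since the diagram is connected, (A) then shows that every simple root is long.

Put $\omega=-\langle\lambda,\alpha_i^\vee\rangle\omega_i$. The infinite-dimensional module $L(\lambda+\omega)$ is a subquotient of the tensor product of $L(\lambda)$ with the finite-dimensional module of highest weight $\omega$. So it is minimal by (1). We may therefore assume that $\lambda$ is dominant and $s_i\lambda=\lambda$.

Every element of $W\lambda$ is reached from $\lambda$ by simple reflections that strictly lower the weight. Hence the only elements $\ge\eta=s_is_k\lambda$ are $\lambda$, $\mu=s_k\lambda$ and $\eta$. By Lemma 8, the coefficient of $e^\lambda$ in $\theta_k\theta_iF_\lambda$ is $2+a_\mu+a_\eta\ge1$. So $\theta_iF_\lambda$ has a constituent $F_{\lambda'}$ with $k\in\tau(\lambda')$, and $L(\lambda')$ is minimal by (3).

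**Step 3. If $\Phi$ is simply laced and $x_\lambda\ne1$ has a unique reduced expression, then $L(\lambda)$ is minimal.**

A word is the unique reduced expression of its product exactly when no cancellation, commutation or braid move applies to it. Here these words are the paths in the Dynkin tree. Let the path of $x_\lambda$ end at $j$, so that $\tau(\nu)\subset\{j\}$. For each node $i$, use the path from $i$ to $j$ to define
$$\lambda_i=s_i\cdots s_j\nu,\qquad G_i=\theta_iF_{\lambda_i}.$$
Then $\lambda$ is one of the $\lambda_i$, and $\tau(\lambda_i)=\{i\}$ by (4). We check the relations of Lemma 9. Clearly $\theta_iG_i=2G_i$. If $k\ne i$ is not adjacent to $i$, then $\theta_kG_i=\theta_i\theta_kF_{\lambda_i}=0$.

Next, *$F_{\lambda_i}$ is the only constituent of $G_i$ not killed by $\theta_i$.* Indeed, $G_i-2F_{\lambda_i}$ is $s_i$-anti-invariant. A maximal exponent $\mu$ of such an element satisfies $s_i\mu<\mu$, so $F_\mu$ is $s_i$-anti-invariant too. Subtracting a multiple of $F_\mu$ and repeating proves the claim.

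Now let $i\sim k$, with $k$ nearer to $j$. The braid relation reads
$$\theta_i\theta_k\theta_i-\theta_i=\theta_k\theta_i\theta_k-\theta_k.$$
Applied to $F_{\lambda_i}$ and $F_{\lambda_k}$, it gives $\theta_i\theta_kG_i=G_i$ and $\theta_k\theta_iG_k=G_k$. In particular $\theta_iG_k\ne0$, so $G_k$ has a constituent $F_\mu$ with $i\in\tau(\mu)$. Also $G_i\succeq F_{s_i\lambda_i}=F_{\lambda_k}$. Therefore
$$G_i=\theta_i\theta_kG_i\succeq\theta_iG_k\succeq\theta_iF_\mu\succeq F_\mu .$$
The claim forces $\mu=\lambda_i$. Then $\theta_iF_\mu=G_i$, so $\theta_iG_k=G_i$. Applying $\theta_k$ gives $\theta_kG_i=G_k$.

Lemmas 9 and 3 now give $N-h+1\le\operatorname{ord}G_i\le N-d(\lambda_i)$. Hence $0<d(\lambda)\le h-1=\delta$, and $L(\lambda)$ is minimal by (1). This completes the proof of Theorem 1. ∎

## Appendix. The minimal special orbit

Theorem 5.2 of [BMXX] also treats, in all types, the integral $\lambda$ for which $V(\operatorname{Ann}L(\lambda))$ is the closure of the minimal special orbit. This condition means $d(\lambda)=h-1$, because $V(\operatorname{Ann}L(\lambda))$ is an orbit closure [Jo85] and the minimal special orbit is the only nilpotent orbit of dimension $2h-2$ [CM]. By Lemma 7, that theorem follows from the next one.

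**Theorem 10.** *Let $\lambda$ be integral with $\tau(\lambda)\ne\emptyset$. Then $d(\lambda)\ge h-1$, with equality if and only if $x_\lambda$ has a unique reduced expression.*

The simply laced case is proved above. For the other types we need one more lemma.

**Lemma 11.** *Let $i\sim k$. If $\tau(\lambda)\cap\{i,k\}=\{i\}$ and $i\notin\tau(s_k\lambda)$, then $\theta_iF_\lambda\succeq F_{s_k\lambda}$.*

*Proof.* Delete all exponents outside $\lambda+\mathbb Z\alpha_i+\mathbb Z\alpha_k$. This operation commutes with $s_i$. It sends a constituent $F_\xi$ of $\theta_iF_\lambda$ to the corresponding numerator for the rank two Levi subalgebra if $\xi$ lies in that set, and to $0$ otherwise. So we may assume that the rank is two.

Suppose $\nu$ is regular. Let $\nu'$ be the fundamental weight fixed by the last letter $s_j$ of $x_\lambda$. By translation to a wall [Hu, Theorems 7.6 and 7.9], the $W$-map $e^{w\nu}\mapsto e^{w\nu'}$ sends $F_{w\nu}$ to $F_{w\nu'}$ if $j$ is a right descent of $w$, and to $0$ otherwise. Both $x_\lambda$ and $s_kx_\lambda$ have this descent. So we may assume that $\lambda$ is singular.

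Then $W\lambda$ is a chain whose consecutive elements are exchanged by simple reflections. Lemma 8 applies to $\mu=s_k\lambda$ and $\eta=s_i\mu$, and
$$s_iF_\lambda=e^{s_i\lambda}+a_\eta e^\mu+(\text{terms with exponent}<\mu),\qquad a_\eta\ge0.$$
Since $M(\mu)\subset M(\lambda)\subset M(s_i\lambda)$, the coefficient of $F_\mu$ is positive. ∎

This has the following consequence.

(∗) *If $i\in\tau(\lambda)$ and $k\sim i$, then $\theta_iF_\lambda$ has a constituent $F_\mu$ such that $\tau(\mu)$ contains $k$ and all elements of $\tau(\lambda)$ not adjacent to $k$.*

Indeed, take $\mu=s_i\lambda$ if $\langle\lambda,\alpha_i^\vee+\alpha_k^\vee\rangle\le0$. Otherwise Lemma 11 applies, and we take $\mu=s_k\lambda$. In particular, for $F\succeq0$ and $i\sim k$, the equation $\theta_k\theta_iF=0$ implies $\theta_iF=0$.

*Proof of Theorem 10.* **Type $G_2$.** If $\ell(x_\lambda)=6$, then $L(\lambda)=M(\lambda)$ and $d(\lambda)=6$. Otherwise let $k\notin\tau(\lambda)$. If $\ell(x_\lambda)=5$, then $F_\lambda=e^\lambda-e^{s_k\lambda}$, so $d(\lambda)=5=h-1$. If $\ell(x_\lambda)<5$, Lemma 11 and (3) give $d(\lambda)=d(s_k\lambda)$, which is $5$ by downward induction.

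**Types $B,C,F$: lower bound.** The diagram is a chain. If $\tau(\lambda)$ contains no short node, apply (∗) repeatedly to move its element nearest to the short nodes towards them. This neither increases $d$ nor decreases $|\tau|$. So assume that $i\in\tau(\lambda)$ with $\alpha_i$ short.

The number of roots $\beta$ with $\alpha_i+\beta\in\Phi$ is $4n-4$ in types $B_n,C_n$ and $20$ in type $F_4$, that is, $2h-4$. The involution $\beta\mapsto-\alpha_i-\beta$ shows that half of them are positive. By Lemma 2, $d(\lambda)\ge\dim Be_i=1+(h-2)$.

If $\tau(\lambda)$ contains another node $k$, then $V(\lambda)$ contains the irreducible variety $\overline{B(e_i+e_k)}\supsetneq\overline{Be_i}$. So $d(\lambda)=h-1$ forces $|\tau(\lambda)|=1$. The induction of Step 1 then shows that $x_\lambda$ has a unique reduced expression.

**Types $B,C,F$: upper bound.** Suppose that $x_\lambda$ has a unique reduced expression, ending in $s_j$. Let the double bond join $a$ and $b$, with $a$ nearer to $j$. The unique reduced expressions ending in $s_j$ are of two kinds:

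- the path from any node $i$ to $j$;
- for $i$ on the same side of the double bond as $a$, the walk straight from $i$ to $b$ and then straight to $j$.

Let $H_i$ be the sum of the $F_{x\nu}$ over those words $x$ that begin with $s_i$, and put $G_i=\theta_iH_i$. By (4), $\theta_kH_i=0$ for $k\ne i$. For $i\sim k$, Lemmas 4 and 11 give $G_i\succeq c_{ik}H_k$, where $c_{ab}=2$ and the other $c_{ik}$ equal $1$.

Thus $R=\theta_kG_i-c_{ik}G_k\succeq0$. Using also $\theta_iG_k\succeq c_{ki}G_i$, we get
$$0\preceq\theta_k\theta_iR\preceq(\theta_k\theta_i\theta_k\theta_i-c_{ik}c_{ki}\theta_k\theta_i)H_i=0.$$
The last equality holds because the operator is a multiple of $\sum_{w\in\langle s_i,s_k\rangle}w$, and $s_kH_i=-H_i$. As $\theta_kR=2R$, we have $\theta_k\theta_i\theta_kR=0$, and two applications of (∗) give $R=0$. The remaining relations of Lemma 9 hold as in Step 3. Lemmas 9 and 3 now give $d(\lambda)\le h-1$. ∎

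## References

[AS] H. H. Andersen, C. Stroppel, *Twisting functors on $\mathcal O$*, Represent. Theory 7 (2003).

[BdS] A. Borel, J. de Siebenthal, *Les sous-groupes fermés de rang maximum des groupes de Lie clos*, Comment. Math. Helv. 23 (1949).

[BJW] Z. Bai, J. Jiang, R. Wang, *Associated varieties of integral minimal highest weight modules*, arXiv:2603.26371.

[BMXX] Z. Bai, J.-J. Ma, W. Xiao, X. Xie, *Associated varieties of minimal highest weight modules*, arXiv:1909.00914.

[CM] D. Collingwood, W. McGovern, *Nilpotent Orbits in Semisimple Lie Algebras*, Van Nostrand Reinhold, 1993.

[Hu] J. E. Humphreys, *Representations of Semisimple Lie Algebras in the BGG Category $\mathcal O$*, Amer. Math. Soc., 2008.

[Ja] J. C. Jantzen, *Moduln mit einem höchsten Gewicht*, Lecture Notes in Math. 750, Springer, 1979.

[Jo78] A. Joseph, *Gelfand–Kirillov dimension for the annihilators of simple quotients of Verma modules*, J. London Math. Soc. 18 (1978).

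[Jo80] A. Joseph, *Goldie rank in the enveloping algebra of a semisimple Lie algebra, II*, J. Algebra 65 (1980).

[Jo85] A. Joseph, *On the associated variety of a primitive ideal*, J. Algebra 93 (1985).

[Jo98] A. Joseph, *Orbital varieties of the minimal orbit*, Ann. Sci. École Norm. Sup. 31 (1998).

[Lu] G. Lusztig, *Some examples of square integrable representations of semisimple $p$-adic groups*, Trans. Amer. Math. Soc. 277 (1983).

[Ma] O. Mathieu, *Classification of irreducible weight modules*, Ann. Inst. Fourier 50 (2000).

[Pe] A. Petukhov, *Finite-dimensional representations of minimal nilpotent W-algebras and zigzag algebras*, Represent. Theory 22 (2018).

[St] R. Steinberg, *Differential equations invariant under finite reflection groups*, Trans. Amer. Math. Soc. 112 (1964).

[Vo] D. Vogan, *A generalized $\tau$-invariant for the primitive spectrum of a semisimple Lie algebra*, Math. Ann. 242 (1979).
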